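\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[thm]{Example}

\newcommand{\varep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Corners of Leavitt path algebras by leading terms]{Corners of Leavitt path algebras are Steinberg algebras: a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Dokuchaev and Nam proved that, for every graph $E$ and field $K$, a nonzero finitely generated projective $L_K(E)$-module has a Steinberg algebra as its endomorphism ring. We give a short proof which needs neither the computation of the monoid of projective modules, nor Bergman's theory of coproducts, nor any transformation of the graph. Its main step diagonalizes an idempotent matrix by choosing generators of its column module with smallest possible leading terms.
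\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

The Leavitt path algebra $L_K(E)$ of a directed graph $E$ over a field $K$ originates in the work of Abrams and Aranda Pino \cite{AA} and of Ara, Moreno and Pardo \cite{AMP}; the standard reference is \cite{AAS}. These algebras belong to the wider class of Steinberg algebras, the convolution algebras of ample groupoids defined in \cite{St} and \cite{CFST}.

It is natural to ask what a corner $\varep L_K(E)\varep$ can look like. For finite $E$ it is again a Leavitt path algebra \cite{AN}. This fails for infinite graphs \cite[Example 2.11]{ADN}. However, Abrams, Dokuchaev and Nam showed that such a corner is always a Steinberg algebra, and that so is ${\rm End}_{L_K(E)}(Q)$ for each nonzero finitely generated projective module $Q$ \cite[Theorem 3.6]{ADN}. Their proof starts from the computation of the monoid of finitely generated projective modules by Ara and Goodearl \cite{AG} and by Hay et al.\ \cite{HLMRT}, which rests on Bergman's theory of coproducts and universal ring constructions \cite{B}. They then out-split the graph until $Q$ is a direct sum of modules generated by vertices, attach heads to remove multiplicities, and restrict the groupoid of the resulting graph.

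This note gives a direct proof of their theorem, for all graphs and all fields (Theorem \ref{main}). It has two parts. A matrix ring cut out by compact open sets of units is a Steinberg algebra, by inspection of the convolution formula (Proposition \ref{blowup}). Every idempotent matrix over $L_K(E)$ is equivalent to one which cuts out such a ring, by cancellation of leading terms (Proposition \ref{diag}). Beyond the elementary facts listed below, the only result we quote is that $L_K(E)$ is itself a Steinberg algebra, which is also used in \cite{ADN}.

The statement of Proposition \ref{diag} is known, since it amounts to the surjectivity half of the monoid theorem of \cite{AG,HLMRT}. The point here is its proof, whose ingredients have the following sources. Cancelling leading terms is the method of Cohn's weak algorithm \cite{C} and of Lewin's Schreier technique \cite{L}, developed for path algebras by Green \cite{G} and by Ara and Brustenga \cite[Section 3]{AB}. The idea of passing from a free algebra to a localization of it by clearing denominators comes from Rosenmann and Rosset \cite{RR}. The closest earlier work is that of \'Anh and Siddoway \cite{AS}. They use this idea to show that right ideals of $L_K(1,n)$ are free. For finite $E$ they also combine Schreier bases with the fact that $L_K(E)$ is a flat localization of the path algebra (see also \cite[Section 4]{AB}), and the finite case of Proposition \ref{diag} can be assembled from their results. Our treatment of infinite emitters borrows the finite subalgebras of \cite{AR} and the splitting of vertices in \cite[Theorem 1.5.18]{AAS}. We merge these ideas into one minimality argument inside $L_K(E)$, with no localization theory and no direct limits.

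The proof also shows that every corner of $L_K(E)$ comes from a restriction of the groupoid of $E$ itself (Corollary \ref{corner}). We finish with the application to Morita equivalence, where the statement in \cite{ADN} needs an additional hypothesis (Corollary \ref{morita} and Example \ref{counter}). The $C^*$-algebraic analogue \cite[Theorem 4.6]{ADN} requires analytic input and is not treated here.

\medskip

We now fix notation. Let $E=(E^0,E^1,s,r)$ be a graph of any cardinality. A path is a vertex or a sequence of edges $\alpha=e_1\cdots e_l$ with $r(e_i)=s(e_{i+1})$; its length is $|\alpha|$. The $K$-algebra $L=L_K(E)$ has generators $v\in E^0$ and $e,e^*$ for $e\in E^1$. The vertices are orthogonal idempotents, and
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e).
\]
In addition, $v=\sum_{s(e)=v}ee^*$ whenever $0<|s^{-1}(v)|<\infty$.

The relations give $L$ a $K$-linear involution $*$ and a $\mathbb Z$-grading with $\deg v=0$, $\deg e=1$ and $\deg e^*=-1$. For paths $\beta$ and $\gamma$, the product $\beta^*\gamma$ equals $\gamma'$ if $\gamma=\beta\gamma'$, equals $(\beta')^*$ if $\beta=\gamma\beta'$, and is zero otherwise. Hence the elements $\alpha\beta^*$ span $L$. By a \emph{diagonal idempotent} we mean an idempotent in the span of the elements $\alpha\alpha^*$.

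Modules are unitary, and homomorphisms of left modules are written on the right. Thus ${\rm Hom}_L(Lp,Lp')=pLp'$ for idempotents $p,p'$, and ${\rm End}_L(\bigoplus_{j=1}^m Lp_j)$ is the matrix ring $(p_iLp_j)_{i,j}$. A finitely generated projective left module is a quotient, and hence a summand, of $(Lw)^n$ for some $n$ and some finite sum $w$ of distinct vertices. It is therefore isomorphic to the module of rows $L^n\varep$ for an idempotent $\varep\in M_n(L)$.

\section{Matrix corners of Steinberg algebras}

In this section we recall the groupoid model of $L_K(E)$ and construct the groupoids which appear in the main theorem.

An \'etale groupoid $\G$ with locally compact Hausdorff unit space $\G^{(0)}$ is \emph{ample} if its compact open bisections form a base for the topology. Their characteristic functions span the \emph{Steinberg algebra} $A_K(\G)$, whose product is
\[
(f*f')(g)=\sum_{hh'=g}f(h)f'(h').
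\]
When $\G$ is Hausdorff, $A_K(\G)$ consists of all locally constant functions $\G\to K$ with compact support \cite{St,CFST}.

Let $X_E$ consist of the infinite paths in $E$ and the finite paths which end at a sink or an infinite emitter. Let $Z(\alpha)$ be the set of elements of $X_E$ which begin with $\alpha$. The graph groupoid is
\[
\G_E=\{(\alpha\xi,|\alpha|-|\beta|,\beta\xi)\mid \xi\in X_E,\ r(\alpha)=r(\beta)=s(\xi)\},
\]
with product $(\xi,k,\xi')(\xi',l,\xi'')=(\xi,k+l,\xi'')$.

\begin{thm}[{\cite[Example 3.2]{CS}; see \cite{Ri} for graphs of arbitrary cardinality}]\label{model}
With its standard topology, $\G_E$ is a Hausdorff ample groupoid with unit space $X_E$, and the sets $Z(\alpha)$ are compact and open. There is a $K$-algebra isomorphism $\pi:L_K(E)\to A_K(\G_E)$ with $\pi(\alpha\alpha^*)=1_{Z(\alpha)}$ for all paths $\alpha$.
\end{thm}

Functions supported on the unit space multiply pointwise. So $\pi$ sends each diagonal idempotent to $1_U$ for a compact open set $U\subseteq X_E$.

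The next construction is the usual amplification of a groupoid. For pairwise disjoint sets $U_i$ the result is \cite[Proposition 2.3]{ADN}. Allowing the sets to overlap is what makes graph transformations unnecessary.

\begin{prop}\label{blowup}
Let $\G$ be a Hausdorff ample groupoid and $\U=(U_i)_{i\in I}$ a family of compact open subsets of $\G^{(0)}$. Give $I$ the discrete topology. Then
\[
\G[\U]=\{(i,g,j)\in I\times\G\times I\mid r(g)\in U_i,\ s(g)\in U_j\},
\]
with product $(i,h,j)(j,h',k)=(i,hh',k)$, is a Hausdorff ample groupoid, and
\[
A_K(\G[\U])\cong\bigoplus_{i,j\in I}1_{U_i}A_K(\G)1_{U_j},
\]
where the right side carries matrix multiplication.
\end{prop}

\begin{proof}
The set $\G_{ij}=r^{-1}(U_i)\cap s^{-1}(U_j)$ is closed and open in $\G$. So $\G[\U]$ is an open subgroupoid of the Hausdorff ample groupoid $I\times\G\times I$, and is therefore Hausdorff and ample. As a space it is the disjoint union of the $\G_{ij}$.

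Passing from $f\in A_K(\G)$ to $1_{U_i}*f*1_{U_j}$ multiplies $f$ pointwise by $1_{\G_{ij}}$. Hence $1_{U_i}A_K(\G)1_{U_j}$ is the space of locally constant compactly supported functions on $\G_{ij}$, extended by zero. Setting $f_{ij}(g)=f(i,g,j)$ therefore gives a linear bijection $f\mapsto(f_{ij})$ between the two algebras. The convolution formula in $\G[\U]$ reads $(f*f')_{ik}=\sum_j f_{ij}*f'_{jk}$.
\end{proof}

\section{Endomorphism rings of projective modules over Leavitt path algebras}

In this section we diagonalize idempotent matrices over $L=L_K(E)$ and deduce the main theorem. A matrix involves only finitely many vertices and edges, so we begin with the part of $L$ which these generate.

Let $F$ be a finite subgraph of $E$. In this paragraph, in Lemma \ref{monomials} and in the proof of Proposition \ref{diag}, all paths lie in $F$. The elements $\alpha\beta^*$ span a subalgebra $B$ of $L$ with identity $1=\sum_{v\in F^0}v$. For $v\in F^0$ put
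\[
q_v=v-\sum_{e\in F^1,\ s(e)=v}ee^*,\qquad\text{so that}\qquad q_ve=0=e^*q_v\quad\text{for all } e\in F^1 .
\]
Let $P$ be the set of nonzero elements among the $q_v$ and the $v-q_v$. These are orthogonal self-adjoint diagonal idempotents of degree $0$, and their sum is $1$. A \emph{monomial} is a nonzero product $\alpha p$ of a path $\alpha$ and an element $p\in P$; nonvanishing is equivalent to $r(\alpha)p=p$. We write $B_+$ for the span of the monomials.

\begin{lem}\label{monomials}
$(1)$ The monomials $\alpha p$, indexed by the pairs $(\alpha,p)$ with $r(\alpha)p=p$, are linearly independent.

$(2)$ If $p\in P$ and $\mu$ is a monomial, then $p\mu\in\{0,\mu\}$.

$(3)$ For each finite set $S\subseteq B$ there is a finite set $C$ of monomials such that $\sum_{\mu\in C}\mu\mu^*=1$ and $S\mu\subseteq B_+$ for all $\mu\in C$.
\end{lem}

\begin{proof}
(1) In a relation $\sum c_{\alpha,p}\,\alpha p=0$ we may assume, by the grading, that all the paths have the same length. Multiplying by $\alpha^*$ on the left and by $p$ on the right gives $c_{\alpha,p}\,p=0$.

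(2) For $\mu\in P$ this is orthogonality. Otherwise $\mu$ begins with an edge $e\in F^1$, and we have $q_ve=0$ and $(v-q_v)e=ve\in\{0,e\}$.

(3) Choose $N$ so that $S$ lies in the span of the $\alpha\beta^*$ with $|\beta|\le N$. Iterating the definition of $q_v$ gives
\[
1=\sum_{|\gamma|<N}\gamma q_{r(\gamma)}\gamma^*+\sum_{|\gamma|=N}\gamma\gamma^*.
\]
Let $C$ consist of the nonzero $\gamma q_{r(\gamma)}$ with $|\gamma|<N$ and all monomials $\gamma p$ with $|\gamma|=N$. Then $\sum_{\mu\in C}\mu\mu^*=1$. Take $\mu=\gamma p\in C$ and $|\beta|\le N$. If $|\beta|\le|\gamma|$, then $\beta^*\gamma$ is zero or a path, so $\alpha\beta^*\mu\in B_+$. If $|\beta|>|\gamma|$, then $p=q_{r(\gamma)}$, and $\beta^*\gamma$ is zero or ends in some $e^*$ with $e\in F^1$. So $\beta^*\mu=0$.
\end{proof}

The following proposition replaces the monoid theorem.

\begin{prop}\label{diag}
Let $\varep\in M_n(L)$ be a nonzero idempotent. There are diagonal idempotents $p_1,\dots,p_m$, an $n\times m$ matrix $x$ and an $m\times n$ matrix $y$ over $L$ such that
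\[
xy=\varep\qquad\text{and}\qquad yx={\rm diag}(p_1,\dots,p_m).
\]
\end{prop}

\begin{proof}
Choose $F$ so that $\varep\in M_n(B)$. Let $u_1,\dots,u_n$ be the standard basis of the right $B$-module of columns $B^n$, and let $M=\varep B^n$.

A \emph{term} is a column $u_i\alpha p$, where $\alpha p$ is a monomial. By Lemma \ref{monomials}(1), the terms form a $K$-basis of $B_+^n$. Fix total orders on $F^1$ and on $P$. Order the terms $u_ie_1\cdots e_lp$ first by $l$, and then lexicographically by $(i,e_1,\dots,e_l,p)$. The number $h(t)$ of terms $\le t$ is finite, because $F$ is finite. The \emph{leading term} of a nonzero element of $B_+^n$ is the largest term occurring in it. We shall use the following property.
\begin{itemize}
\item[$(*)$] Let $p\in P$, let $z=zp\in B_+^n$ have leading term $t$, and let $\mu=p\mu$ be a monomial. Then $z\mu\in B_+^n$ has leading term $t\mu$, with the same coefficient.
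\end{itemize}
Indeed, every term of $z$ has the form $u_i\alpha p$. Right multiplication by $\mu=\beta p'$ sends it to the term $u_i\alpha\beta p'$, and this preserves strict inequalities between such terms.

\smallskip
\emph{Step 1: the choice of generators.} Apply Lemma \ref{monomials}(3) to the entries of $\varep$. Each column $z$ of $\varep$ equals $\sum_{\mu\in C}(z\mu)\mu^*$, and $z\mu\in M\cap B_+^n$. Hence $M$ has a finite list of generators $x_1,\dots,x_m$ with
\[
0\ne x_j=x_jp_j\in B_+^n\qquad\text{for some }p_j\in P.
\]
Let $t_j$ be the leading term of $x_j$. Among all such lists, choose one for which $\sum_jh(t_j)$ is least, and scale it so that each $t_j$ has coefficient $1$.

\smallskip
\emph{Step 2: we have $t_j^*t_k=\delta_{j,k}\,p_j$.} Here $t_j^*$ is the row obtained by transposing and applying the involution. Write $t_j=u_i\alpha p_j$ and $t_k=u_{i'}\alpha'p_k$. The case $j=k$ is immediate. Suppose that $j\ne k$ and $t_j^*t_k\ne0$. By symmetry we may assume $|\alpha|\le|\alpha'|$. Then $i=i'$ and $\alpha'=\alpha\gamma$ for a path $\gamma$, and $t_j^*t_k=p_j\lambda$ for the monomial $\lambda=\gamma p_k$. Lemma \ref{monomials}(2) gives $p_j\lambda=\lambda$, so $t_j\lambda=t_k$.

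By $(*)$, the element $x_k-x_j\lambda=(x_k-x_j\lambda)p_k$ either is zero or has leading term smaller than $t_k$. In the first case delete $x_k$, and in the second replace $x_k$ by this element. The new list still generates $M$, which contradicts minimality.

\smallskip
\emph{Step 3: if $\sum_jx_jb_j=0$ with $b_j\in p_jB$, then all $b_j=0$.} Consider the elements $x_j\mu$, where $1\le j\le m$ and $\mu=p_j\mu$ is a monomial. By $(*)$ their leading terms are the $t_j\mu$. These are pairwise distinct, since multiplying $t_j\mu=t_k\nu$ by $t_j^*$ gives $\mu=\delta_{j,k}\,\nu$. So the $x_j\mu$ are linearly independent. By Lemma \ref{monomials}(2) the monomials $\mu=p_j\mu$ span $p_jB_+$, and this proves the claim when all $b_j$ lie in $B_+$.

In general, apply Lemma \ref{monomials}(3) to $\{b_1,\dots,b_m\}$. For $\mu\in C$ we have $\sum_jx_j(b_j\mu)=0$ with $b_j\mu\in p_jB_+$, so all $b_j\mu=0$. Thus $b_j=\sum_{\mu\in C}b_j\mu\mu^*=0$.

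\smallskip
\emph{Step 4: the matrices.} Let $x$ be the matrix with columns $x_1,\dots,x_m$, and let $d={\rm diag}(p_1,\dots,p_m)$. Then $\varep x=x=xd$. The columns of $\varep$ lie in $M$, so $\varep=xy$ for a matrix $y$ over $B$. Replacing $y$ by $dy$, we may assume $y=dy$. Now $x(yx-d)=\varep x-x=0$, and row $j$ of $yx-d$ has its entries in $p_jB$. Step 3 gives $yx=d$.
\end{proof}

The theorem of Abrams, Dokuchaev and Nam now follows at once.

\begin{thm}\label{main}
Let $E$ be any graph, $K$ any field, and $Q$ a nonzero finitely generated projective left $L_K(E)$-module. Then there is a finite family $\U=(U_1,\dots,U_m)$ of compact open subsets of $X_E$ such that, as $K$-algebras,
\[
{\rm End}_{L_K(E)}(Q)\cong A_K(\G_E[\U]).
\]
In particular, this ring is the Steinberg algebra of a Hausdorff ample groupoid.
\end{thm}

\begin{proof}
Write $Q\cong L^n\varep$, and take $x$, $y$ and $d={\rm diag}(p_1,\dots,p_m)$ from Proposition \ref{diag}. Right multiplication by $x$ and by $y$ are mutually inverse isomorphisms between $L^n\varep$ and $L^md=\bigoplus_jLp_j$. Write $\pi(p_j)=1_{U_j}$. By Theorem \ref{model} and Proposition \ref{blowup},
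\[
{\rm End}_L(Q)\cong\bigl(p_iLp_j\bigr)_{i,j}\cong\bigl(1_{U_i}A_K(\G_E)1_{U_j}\bigr)_{i,j}\cong A_K(\G_E[\U]).\qedhere
\]
\end{proof}

For corners a single compact open set is enough.

\begin{cor}\label{corner}
For each nonzero idempotent $\varep\in L=L_K(E)$ there is a compact open set $U\subseteq X_E$ such that $\varep L\varep$ is isomorphic to the Steinberg algebra of the subgroupoid $r^{-1}(U)\cap s^{-1}(U)$ of $\G_E$.
\end{cor}

\begin{proof}
Run the proof of Proposition \ref{diag} with $n=1$, and let $t$ be the row $(t_1,\dots,t_m)$ of leading terms. Step 2 says that $t^*t=d$, so $\eta=tt^*=\sum_jt_jt_j^*$ is a diagonal idempotent. Since $(xt^*)(ty)=\varep$ and $(ty)(xt^*)=\eta$, we have $L\varep\cong L\eta$, and hence $\varep L\varep\cong\eta L\eta$. Write $\pi(\eta)=1_U$ and apply Proposition \ref{blowup} to the single set $U$.
\end{proof}

We close with Morita equivalence. An algebra $R$ has \emph{enough idempotents} if $R=\bigoplus_{i,j}\varep_iR\varep_j$ for some family of nonzero orthogonal idempotents $\varep_i$.

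\begin{cor}\label{morita}
Let $E$ be any graph and $R$ a $K$-algebra with enough idempotents. If there is a $K$-linear equivalence between the categories of unitary left modules over $R$ and over $L=L_K(E)$, then $R$ is isomorphic to a Steinberg algebra.
\end{cor}

\begin{proof}
The equivalence sends $R\varep_i$ to a finitely generated projective module $Q_i$. As in the proof of Theorem \ref{main}, $Q_i\cong\bigoplus_kLp_{ik}$ for finitely many diagonal idempotents $p_{ik}$. Hence
\[
R\cong\bigoplus_{i,j}{\rm Hom}_L(Q_i,Q_j)\cong\bigoplus_{(i,k),\,(j,l)}p_{ik}Lp_{jl}
\]
with matrix multiplication, and Proposition \ref{blowup} applies.
\end{proof}

In \cite[Theorem 3.9]{ADN} this is stated for row-countable $E$ and for all $R$ with local units. The next example shows that local units alone do not suffice.

\begin{exas}\label{counter}
Let $V$ be a $K$-vector space of countably infinite dimension, and let $R\cong V\otimes V^*$ be the algebra of operators of finite rank on $V$. Suitable projections of finite rank serve as local units. As a left module, $R$ is a direct sum of copies of the simple module $V$, and ${\rm End}_R(V)=K$. So every unitary $R$-module is a direct sum of copies of $V$. Thus $R$ is Morita equivalent to $K$, the Leavitt path algebra of a single vertex.

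Suppose that $R\cong A_K(\G)$ for an ample groupoid $\G$. Every corner of $R$ is finite-dimensional, so every compact open subset of $\G^{(0)}$ is finite. Therefore $\G^{(0)}$ is discrete, and $R=\bigoplus_{a,b\in\G^{(0)}}1_{\{a\}}R1_{\{b\}}$ with finite-dimensional summands. The subspaces $1_{\{a\}}V$ are nonzero and independent, so $\G^{(0)}$ is countable. Hence $R$ has countable dimension. This is impossible, because $V^*$ has uncountable dimension.
\end{exas}

\end{document}
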